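# Local Well-Posedness of Elastic Bodies Moving in Their Own Electromagnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finitely many nonlinear elastic bodies in three space dimensions, each an insulator or a perfect conductor, coupled to the full Maxwell equations in the surrounding vacuum. The bodies may be charged, polarizable and magnetizable, and either Newtonian or relativistic. Their surfaces are characteristic free boundaries, on which the Maxwell traction depends on the characteristic components of the field. We prove local existence and uniqueness in the usual Sobolev spaces, without loss of derivatives, under a stability condition imposed pointwise on the initial state. For neo-Hookean conductors and dielectrics in a normal electric field, this condition is an explicit bound on the field, above which the linearized problem is ill-posed. The proof rests on a cancellation that turns the work of the Maxwell traction and the Poynting flux into an instant boundary integral. The normal derivatives are recovered from the involutions.

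## 1 Introduction

This paper concerns the equations of electro-magneto-elastodynamics, which describe deformable solids together with the field that they create inside and outside themselves (see Toupin [17]). The field pulls on the surface of each body, and the moving surface radiates.

Our question is whether the initial state determines a motion, at least for a short time. It underlies the classical theory of extended charges, where one usually either makes the charge rigid (Spohn [16]) or assumes that solutions exist (Gralla–Harte–Wald [8]).

The question has been answered when one of the two subsystems is removed. For an elastic body with a free surface and no field, local existence follows from Shibata–Nakamura [13] and Koch [9]. Beig–Wernig-Pichler [4] treated relativistic bodies, and Andersson–Oliynyk–Schmidt [3] included self-gravitation. For quasilinear Maxwell equations with a *fixed* material interface, well-posedness is due to Schnaubelt–Spitz [11].

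Less is known about the coupled problem. Šilhavý [14] constructed equilibria, and Dorfmann–Ogden [7] studied their surface instability. Roubíček–Tomassetti [10] obtained weak solutions of a dynamical model with electrostatic interaction and a higher-gradient regularization. The closest hyperbolic problem is the plasma–vacuum interface with Maxwell's equations in the vacuum. There Trakhinin [18] and Secchi–Trakhinin–Wang [12] proved linear estimates in three dimensions, and [12] contains nonlinear existence in two. As explained in [12], that existence proof does not extend to three dimensions, because characteristic variables then enter the boundary conditions.

We prove that the unregularized problem for elastic bodies is locally well-posed in three dimensions (Theorem 3.1). The bodies have arbitrary smooth shapes and general constitutive laws, and the field may cross their surfaces at any angle. Apart from the stability condition, nothing is assumed small. We know of no earlier existence theorem for this free boundary problem. Proposition 3.2 shows that the stability condition is sharp for a basic class of materials. We do not claim that it is necessary in general.

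The obstacle is the one met in [12]. The traction contains the normal components of the field and the tangential derivatives of the displacement, and the energy does not control their traces in $L^2$. We use the idea that Chen–Secchi–Wang [5] introduced for thermoelastic contact discontinuities. The interior equations reduce the boundary term to an *instant* integral, which the energy absorbs by a trace estimate, and the involutions supply the missing normal derivatives. The same idea is used in [12].

In [5], and in the three-dimensional part of [12], this gives a priori estimates for a linearized problem. Here we carry out the cancellation on the nonlinear equations, by means of the momentum identity of the vacuum field. This produces a symmetric weak formulation on spaces that do not depend on the solution. Galerkin's method then solves the linearized problem, and a contraction argument solves the nonlinear one.

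Several other ingredients are classical. Time differentiation is combined with elliptic estimates as in [9, 13]. Convexity is required only on the cone defined by the involutions, as in Dafermos [6]. Our half-space condition is modeled on that of Simpson–Spector [15], and the vacuum perturbation is measured by the good unknown of Alinhac [1].

Sections 2 and 3 formulate the problem and state the results, and Section 4 collects some tools. Section 5 contains the cancellation and the basic energy estimate. Spatial and time derivatives are estimated in Sections 6 and 7. Theorem 3.1 is proved in Section 8, and Proposition 3.2 in Appendix A.

## 2 Formulation of the Nonlinear Problems

### 2.1 Equations of Motion

Let $\Omega^+\subset\mathbb R^3$ be a bounded open set with smooth boundary $\Gamma$ and unit normal $n$. Put $\Omega^-:=\mathbb R^3\setminus\overline{\Omega^+}$. The components of $\Omega^+$ are the bodies at time zero. Some of them, with union $\Omega^{\rm c}$ (possibly empty), are perfect conductors, and the others are insulators. The field is an unknown in $\mathcal O:=\mathbb R^3\setminus\overline{\Omega^{\rm c}}$. The speed of light is one.

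We write the motion as $x=y+u(t,y)$ and set $v:=\partial_tu$, $F:=I+\nabla u$, $J:=\det F$. Outside the moving bodies, the electric and magnetic fields satisfy

$$\partial_te=\operatorname{curl}_xh,\qquad \partial_th=-\operatorname{curl}_xe,\qquad \operatorname{div}_xe=\operatorname{div}_xh=0.\tag{2.1}$$

Extend $x(t,\cdot)$ to a parametrization of the vacuum by $\Omega^-$, and define

$$D=JF^{-1}e,\quad B=JF^{-1}h,\quad E=F^{\mathsf T}(e+v\times h),\quad H=F^{\mathsf T}(h-v\times e).$$

By the standard change of variables, (2.1) becomes $\partial_tD=\operatorname{curl}H$, $\partial_tB=-\operatorname{curl}E$ and $\operatorname{div}D=\operatorname{div}B=0$ in $\Omega^-$. Moreover, $E$ and $H$ are the derivatives with respect to $D$ and $B$ of

$$\Phi^-:=J^{-1}w(FD,FB),\qquad w(e,h):=\tfrac12|e|^2+\tfrac12|h|^2-v\cdot(e\times h).\tag{2.2}$$

The material is described by a smooth function $\Phi^+(y,v,F,D,B)$, $y\in\overline{\Omega^+}$, which does not depend on $(D,B)$ in $\Omega^{\rm c}$. Let $\Phi:=\Phi^\pm$ in $\Omega^\pm$, and put

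$$V:=(D,B),\quad G:=(E,H),\quad U:=(v,\nabla u,V),\qquad \Xi=(\pi,P,G):=\Phi_U(y,U).\tag{2.3}$$

Thus $-\pi$ is the total momentum density and $P$ is the total Piola stress. Writing $[\cdot]$ for the jump across $\Gamma$, we consider the problem

$$\begin{aligned}
&\partial_t\pi+\operatorname{div}P=0&&\text{in }\Omega^+,\\
&\partial_tD=\operatorname{curl}H,\quad\partial_tB=-\operatorname{curl}E&&\text{in }\mathcal O\setminus\Gamma,\\
&[Pn]=0&&\text{on }\Gamma,\\
&[n\times E]=[n\times H]=0&&\text{on }\Gamma\cap\mathcal O,\\
&n\times E=0&&\text{on }\partial\mathcal O,\\
&(u,v,V)=(0,v_0,V_0)&&\text{at }t=0.
\end{aligned}\tag{2.4}$$

The divergences of $D$ and $B$ do not change in time. We always assume that they vanish in $\Omega^-$. In an insulator, $\operatorname{div}D_0$ and $[D_0\cdot n]$ are the prescribed volume and surface charges.

Any Lagrangian density $L(y,v,F,E,B)$ with $L_{EE}>0$ gives a model of this form, with $D=L_E$ and $\Phi^+=E\cdot D-L$. For example, a charged relativistic solid corresponds to

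$$\Phi^+=\sqrt{1-|v|^2}\;\epsilon\Big(y,\,F^{\mathsf T}\Big(I+\frac{v\otimes v}{1-|v|^2}\Big)F\Big)+\Phi^-.$$

For a conductor with frozen magnetic field $B_*(y)$, the last term is replaced by $(|FB_*|^2-|v\times FB_*|^2)/(2J)$.

### 2.2 Reduced Problem in a Fixed Domain

On the vacuum side of $\Gamma$,

$$Pn=\big(e\otimes e+h\otimes h-\tfrac12(|e|^2+|h|^2)I+(e\times h)\otimes v\big)(\operatorname{cof}F)n,$$

which is the Maxwell traction on a moving surface. This vector, $n\times E$ and $n\times H$ involve $x$ only through its restriction to $\Gamma$. The choice of extension is therefore immaterial, and we fix one.

Let $r$ be the signed distance to $\Gamma$, and let $\iota$ be the reflection $r\mapsto-r$ in a collar of $\Gamma$. Take even cut-off functions $\chi,\chi_0,\chi_1$ of $r$, with values in $[0,1]$ and support in the collar. We require $\chi=1$ near $\Gamma$, $\chi_0=1$ near $\operatorname{supp}\chi$, and $\chi_1=1$ near $\operatorname{supp}\chi_0$. Set

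$$\mathcal E\xi:=\xi\ \text{ in }\Omega^+,\qquad\mathcal E\xi:=\chi\,(\xi\circ\iota)\ \text{ in }\Omega^-,\qquad \mathcal X:=\mathcal EH^1(\Omega^+;\mathbb R^3)\subset H^1(\mathbb R^3;\mathbb R^3).$$

From now on, (2.4) is supplemented with $u(t)\in\mathcal X$.

The Maxwell operator $\mathcal M(E,H):=(\operatorname{curl}H,-\operatorname{curl}E)$, with domain $H_0(\operatorname{curl},\mathcal O)\times H(\operatorname{curl},\mathcal O)$, is skew-adjoint in $L^2(\mathcal O)$. Its range lies in

$$\mathcal S=\mathcal S(\mathcal O):=\{(D,B)\in L^2(\mathcal O):\ D\perp\nabla H^1_0(\mathcal O),\ B\perp\nabla H^1(\mathcal O)\}.$$

The second, fourth and fifth lines of (2.4) say that $\partial_tV=\mathcal MG$.

## 3 Stability Condition and Main Theorem

We write $\|\cdot\|_k$ for the norm of $H^k:=H^k(\Omega^+\cup\Omega^-)$, and $\|\cdot\|:=\|\cdot\|_0$. Field components are omitted in $\Omega^{\rm c}$. Set

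$$|\!|\!|U(t)|\!|\!|_k:=\sum_{j=0}^k\|\partial_t^jU(t)\|_{k-j},\qquad\mathbb H^k_T:=\bigcap_{j=0}^kW^{j,\infty}(0,T;H^{k-j}).$$

### 3.1 Stability Condition

Let $U_0:=(\mathcal Ev_0,0,V_0)$. We split the Hessian of $\Phi$ according to the variables $v$ and $(F,V)$:

$$\mathbf A:=\Phi_{UU}=\begin{pmatrix}-\mathbf m&\mathbf c^{\mathsf T}\\ \mathbf c&\mathbf a\end{pmatrix}.$$

A subscript $0$ denotes evaluation at $U_0$. The first two hypotheses concern the points of $\overline{\Omega^+}$.

**(H1)** $|v_0|<1$, and $\mathbf m_0$ is positive definite.

**(H2)** $\mathbf a_0Z\cdot Z>0$ for every unit vector $k$ and every nonzero $Z=(a\otimes k,\dot D,\dot B)$ with $\dot D\cdot k=\dot B\cdot k=0$.

Given $y_0\in\Gamma$, choose orthonormal coordinates in which the tangent half-spaces of the body and the vacuum are $\Pi^\pm:=\{\pm y_1>0\}$. Freeze the coefficients in $\Pi^\pm$ at their one-sided values at $y_0$. Let $\mathcal O_0:=\mathbb R^3$ for an insulator and $\mathcal O_0:=\Pi^-$ for a conductor.

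For $\xi\in H^1(\mathbb R^3)$ and $\dot V=(\dot D,\dot B)\in\mathcal S(\mathcal O_0)$, put $Z:=(\nabla\xi,\dot V)$. The good unknown is

$$\mathsf V=(\mathsf d,\mathsf h):=\dot V+(V_0\cdot\nabla)\xi-V_0\operatorname{div}\xi,\tag{3.1}$$

where the formula applies to $D$ and $B$ separately. It is divergence free in $\Pi^-$. The instant boundary integral is

$$\mathcal R:=2\int_{y_1=0}\Big\{(E_0\cdot\xi)\dot D_1+(H_0\cdot\xi)\dot B_1-w(V_0)\,\xi_1\operatorname{div}'\xi'\Big\}.\tag{3.2}$$

Here the coefficients are those of the vacuum side, primes denote tangential parts, and the integral is an $H^{1/2}$–$H^{-1/2}$ pairing.

**(H3)** There is $\kappa>0$ such that, for all $y_0\in\Gamma$ and all such pairs $(\xi,\dot V)$,

$$\int_{\Pi^+}\mathbf a_0Z\cdot Z+2\int_{\Pi^-}w(\mathsf V)+\mathcal R\ \ge\ \kappa\big(\|Z\|_{L^2(\Pi^+)}^2+\|\mathsf V\|^2_{L^2(\Pi^-)}\big).\tag{3.3}$$

### 3.2 Compatible Data and Main Theorem

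Let $s\ge4$ be an integer, and let $U_0\in H^s$ satisfy (H1). The first two lines of (2.4), together with $u=\mathcal Eu$, determine recursively the formal time derivatives at $t=0$:

$$U_j=(u_{j+1},\nabla u_j,V_j)\in H^{s-j},\qquad\Xi_j=(\pi_j,P_j,G_j)\in H^{s-j},\qquad0\le j\le s.$$

We call the data *compatible* if $\Xi_j$ satisfies the boundary conditions in (2.4) for $0\le j\le s-1$. This is necessary for the existence of a solution in $\mathbb H^s_T$.

**Theorem 3.1.** *Let $s\ge4$, and let $U_0\in H^s$ be compatible data satisfying* (H1)–(H3). *Then there is $T>0$ such that problem (2.4) has a unique solution $U\in\mathbb H^s_T$. Each $x(t,\cdot)$ is a bi-Lipschitz homeomorphism of $\mathbb R^3$.*

*The same $T$ serves for all compatible data $U_0'$ in a small $H^s$-neighborhood of $U_0$, and the corresponding solutions satisfy*

$$\sup_{0\le t\le T}\|U(t)-U'(t)\|\le C\|U_0-U_0'\|.\tag{3.4}$$

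The next result makes (H3) explicit. Thresholds like (3.5) are familiar from static bifurcation analyses such as [7]. Here the threshold marks the limit of well-posedness.

**Proposition 3.2.** *Fix $y_0\in\Gamma$.*

(a) *Suppose that $\int_{\Pi^+}\mathbf a_0Z\cdot Z\ge\kappa_0\|Z\|^2_{L^2(\Pi^+)}$ for all pairs $(\xi,\dot V)$, with $\kappa_0>0$. Then (3.3) holds if the vacuum field satisfies $|V_0|^2\le c\,\kappa_0(1-|v_0|)$, where $c>0$ is an absolute constant.*

(b) *Suppose that the body is an insulator with $\Phi^+=\Phi^{\rm el}(y,v,F)+\Phi^-$, and that $V_0$ is continuous at $y_0$. If $\int_{\Pi^+}\Phi^{\rm el}_{FF}\nabla\xi\cdot\nabla\xi\ge\kappa_0\|\nabla\xi\|^2_{L^2(\Pi^+)}$, then (3.3) holds for fields of any strength.*

(c) *Let $\mu,\rho>0$, $\varepsilon\ge1$, $\lambda:=\varphi''(1)-\mu\ge0$, and*

$$\Phi^+=\frac\mu2|F|^2+\varphi(J)-\frac\rho2|v|^2+\frac1J\Big(\frac{|FD|^2}{2\varepsilon}+\frac{|FB|^2}2-v\cdot(FD\times FB)\Big).$$

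*For a conductor, omit the last term and let $\varepsilon\to\infty$ in (3.5). Suppose that $v_0=0$, $B_0=0$, $D_0=(d,0,0)$ and $[Pn]=0$ at $y_0$. Then (3.3) holds if and only if*

$$\frac{(\varepsilon-1)^2}{\varepsilon(\varepsilon+1)}\,d^2<\frac{2\mu(\lambda+\mu)}{\lambda+2\mu}.\tag{3.5}$$

*If the opposite strict inequality holds, the problem linearized at this planar state is ill-posed. More precisely, there is $\gamma_0>0$ such that, for every $k>0$, it has a surface mode proportional to $\exp(k\gamma_0t+\mathrm iky_2)$.*

## 4 Sobolev Functions and Notations

We first record a homogeneous form of the trace estimates in [5, §4.2].

**Lemma 4.1.** *Let $\Pi$ be one of $\Pi^\pm$. If $\xi\in H^1(\Pi)$ and $f\in L^2(\Pi;\mathbb R^3)$ is divergence free, then*

$$\big\||\nabla'|^{1/2}\xi\big\|_{L^2(\partial\Pi)}\le\|\nabla\xi\|_{L^2(\Pi)},\qquad\big\||\nabla'|^{-1/2}f_1\big\|_{L^2(\partial\Pi)}\le\|f\|_{L^2(\Pi)}.$$

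*Equality holds when $\xi$ is harmonic and $f=\nabla\xi$.*

*Proof.* Take the Fourier transform in $y'$. Then

$$|k||\hat\xi(0,k)|^2\le2\int|k||\hat\xi||\partial_1\hat\xi|\,dy_1\le\int\big(|k|^2|\hat\xi|^2+|\partial_1\hat\xi|^2\big)\,dy_1,$$

with equality for multiples of $\exp(-|k||y_1|)$. The second estimate follows by pairing $f$ with gradients of harmonic functions. ∎

We also use three standard facts.

(i) For integers $0\le c\le\min(a,b)$ with $a+b-c\ge2$,

$$\|fg\|_c\le C\|f\|_a\|g\|_b.\tag{4.1}$$

Consequently, for $m\ge3$, smooth functions of elements of $\mathbb H^m_T$ belong to $\mathbb H^m_T$, up to a constant at infinity.

(ii) A field in $H(\operatorname{curl})\cap H(\operatorname{div})$ whose tangential or normal trace vanishes on a smooth compact boundary belongs to $H^1$ (see [2], and use a cut-off at infinity). Hence

$$\|A\|_{H^1(\mathcal O)}\le C(\|A\|+\|\mathcal MA\|)\qquad\text{for }A\in\operatorname{Dom}\mathcal M\cap\mathcal S.\tag{4.2}$$

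(iii) Given $a_j\in H^{l-j}(\mathbb R^3)$, $0\le j\le l$, there is $a\in\bigcap_jC^j(\mathbb R;H^{l-j}(\mathbb R^3))$ with $\partial_t^ja(0)=a_j$. One may take $a=\sum_j\frac{t^j}{j!}\vartheta(t\langle\nabla\rangle)a_j$, where $\vartheta\in C_c^\infty(\mathbb R)$ equals one near zero.

Finally, we set $\|\dot V\|_{-1}:=\|(1-\mathcal M)^{-1}\dot V\|$. Integrals without a domain are taken over $\mathbb R^3$.

## 5 Estimate of the Instant Energy

### 5.1 Cancellation

**Lemma 5.1.** *For arbitrary smooth functions $v,x,V$ in $\Omega^-$ with $J>0$,*

$$F^{\mathsf T}\operatorname{div}P=E\operatorname{div}D+H\operatorname{div}B+\operatorname{curl}E\times D+\operatorname{curl}H\times B+(\nabla v)^{\mathsf T}\pi.\tag{5.1}$$

*If $v=\partial_tx$, then*

$$\begin{aligned}F^{\mathsf T}(\partial_t\pi+\operatorname{div}P)={}&E\operatorname{div}D+H\operatorname{div}B\\&+(\operatorname{curl}E+\partial_tB)\times D+(\operatorname{curl}H-\partial_tD)\times B.\end{aligned}\tag{5.2}$$

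*Proof.* Differentiating (2.2) gives

$$F^{\mathsf T}P=E\otimes D+H\otimes B-\Phi I,\qquad F^{\mathsf T}\pi=-D\times B,\qquad2\Phi=E\cdot D+H\cdot B.$$

Since $\partial_jF_{ki}=\partial_iF_{kj}$, we have

$$(F^{\mathsf T}\operatorname{div}P)_i=\partial_j(E_iD_j+H_iB_j)-\partial_i\Phi-P:\partial_iF.$$

By the chain rule, $P:\partial_iF=\partial_i\Phi-\pi\cdot\partial_iv-G\cdot\partial_iV$. The right-hand side therefore equals $\partial_j(E_iD_j+H_iB_j)-V\cdot\partial_iG+\pi\cdot\partial_iv$, which is (5.1). To obtain (5.2), add $F^{\mathsf T}\partial_t\pi=-\partial_t(D\times B)-(\nabla v)^{\mathsf T}\pi$. ∎

By (5.2), the momentum equation holds automatically in the vacuum. Adding it to the equation of the body removes the traction from the weak formulation, and leaves the *balance laws*

$$\frac{d}{dt}\int\pi\cdot\zeta=\int P:\nabla\zeta\quad\text{for all }\zeta\in\mathcal X,\qquad\partial_tV=\mathcal MG.\tag{5.3}$$

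These are linear in $(U,\Xi)$, with coefficients independent of time.

**Lemma 5.2.** *For $U\in\mathbb H^3_T$ with $u(t)\in\mathcal X$ and the given initial values, (2.4) is equivalent to (5.3) with (2.3). Compatible data satisfy*

$$\int\pi_{j+1}\cdot\zeta=\int P_j:\nabla\zeta\quad\text{for all }\zeta\in\mathcal X,\qquad V_{j+1}=\mathcal MG_j,\qquad0\le j\le s-1.\tag{5.4}$$

*Proof.* Both formulations contain $\partial_tV=\mathcal MG$. Hence $V$ stays divergence free in $\Omega^-$, and (5.2) gives $\partial_t\pi+\operatorname{div}P=0$ there. After an integration by parts on each side of $\Gamma$, the first law in (5.3) is then equivalent to the first and third lines of (2.4).

For (5.4), use (iii) to choose a function with time derivatives $U_j$ at $t=0$. Differentiating (5.2) $j$ times at $t=0$ gives $\pi_{j+1}+\operatorname{div}P_j=0$ in $\Omega^-$. Now integrate by parts as before. ∎

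The vacuum now contributes an indefinite term to the energy. The next lemma identifies it.

**Lemma 5.3.** *In the vacuum, for $Z=(\nabla\xi,\dot V)$,*

$$\mathbf a_0Z\cdot Z=2w(\mathsf V)+2E_0\cdot(\dot D\cdot\nabla)\xi+2H_0\cdot(\dot B\cdot\nabla)\xi-w(V_0)\,\mathcal N(\xi),\tag{5.5}$$

*where $\mathcal N(\xi):=(\operatorname{div}\xi)^2-\operatorname{tr}\big((\nabla\xi)^2\big)$. For constant coefficients and divergence-free $\dot V$,*

$$\int_{\Pi^-}\mathbf a_0Z\cdot Z=2\int_{\Pi^-}w(\mathsf V)+\mathcal R.\tag{5.6}$$

*The same formula holds over $\Pi^+$ with $-\mathcal R$, and over $\mathbb R^3$ with no boundary term.*

*Proof.* Put $F=I+\tau\nabla\xi$ and $V=V_0+\tau\dot V$. Then

$$FV=V_0+\tau\big(\dot V+(V_0\cdot\nabla)\xi\big)+\tau^2(\dot V\cdot\nabla)\xi,\qquad J=1+\tau\operatorname{div}\xi+\tfrac12\tau^2\mathcal N(\xi)+O(\tau^3).$$

Since $w$ is quadratic, the Hessian of $(a,J)\mapsto w(a)/J$ at $J=1$ is $2w(\dot a-a\dot J)$. The chain rule gives (5.5).

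For constant coefficients and divergence-free $\dot V$, the last three terms of (5.5) are divergences. In particular, $\mathcal N(\xi)=\operatorname{div}(\xi\operatorname{div}\xi-(\xi\cdot\nabla)\xi)$, so that

$$\int_{\Pi^\mp}\mathcal N(\xi)=\pm2\int_{y_1=0}\xi_1\operatorname{div}'\xi'.\tag{5.7}$$

The divergence theorem completes the proof. ∎

In terms of $\mathsf V$, and with frozen coefficients, the work of the traction and the Poynting flux thus combine into the time derivative of $\mathcal R$. This is the counterpart of the cancellation in [5, §7.2].

### 5.2 Absorption of the Instant Integral

**Proposition 5.4.** *There are $\delta_0,c,C>0$ with the following property. If $\mathbf A$ is symmetric and $\|\mathbf A-\mathbf A_0\|_{L^\infty}\le\delta_0$, then for all $\xi\in\mathcal X$ and $\dot V\in\mathcal S$,*

$$\int\mathbf m\xi\cdot\xi\ge c\|\xi\|^2,\qquad\int\mathbf aZ\cdot Z\ge c\|Z\|^2-C\big(\|\xi\|^2+\|\dot V\|_{-1}^2\big).\tag{5.8}$$

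*Proof.* It suffices to treat $\mathbf A=\mathbf A_0$. The first inequality follows from (H1), because $\mathbf m_0=0$ in $\Omega^-$ and $\mathcal E$ is bounded on $L^2$.

Define $\mathsf V$ in $\Omega^-$ by (3.1), and let $q(Z):=\|Z\|^2_{L^2(\Omega^+)}+\|\mathsf V\|^2_{L^2(\Omega^-)}$. Since $\xi\in\mathcal X$,

$$\|Z\|^2\le C_1\big(q(Z)+\|\xi\|^2\big).\tag{5.9}$$

At every point, the frozen form is bounded below by a fixed multiple of the frozen version of $q$, for $\xi\in H^1(\mathbb R^3)$ and solenoidal $\dot V$. In $\Omega^+$ this follows from (H2) and Plancherel's theorem. In $\Omega^-$ it follows from Lemma 5.3 and $2w(\mathsf V)\ge(1-|v|)|\mathsf V|^2$. On $\Gamma$ it follows from (5.6) and (H3). Call the common constant $\kappa$.

Given $\eta>0$, cover $\overline{\Omega^+}\cup\operatorname{supp}\chi$ by finitely many balls, each centered on $\Gamma$ or disjoint from it. Take them so small that the coefficients oscillate by at most $\eta$ on each side of $\Gamma$, and that $\Gamma$ is flattened by a map whose differential is within $\eta$ of a rotation.

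Choose smooth functions $\theta_l$ with $\sum\theta_l^2=1$. For $l\ge1$ they are supported in the balls, and $\theta_0$ is supported where all elements of $\mathcal X$ vanish. Put $Z_l:=(\nabla(\theta_l\xi),\theta_l\dot V)$. For $l=0$ the form is pointwise positive.

For $l\ge1$, flatten $\Gamma$ if the ball meets it, and transport $\theta_l\dot V$ by the Piola transformation, which preserves pairings with gradients. Let $\phi=(\phi_1,\phi_2)$ be test potentials for the solenoidal space of the model domain. Since $\dot V\in\mathcal S$,

$$\Big|\int\theta_l\dot V\cdot\nabla\phi\Big|=\Big|\int\dot V\cdot(\phi_1\nabla\theta_l,\phi_2\nabla\theta_l)\Big|\le C_\eta\|\dot V\|_{-1}\|\nabla\phi\|.$$

Here we used $(\phi_1\nabla\theta_l,\phi_2\nabla\theta_l)\in\operatorname{Dom}\mathcal M$ and $\|\phi\|_{L^6}\le C\|\nabla\phi\|$. Thus $\theta_l\dot V$ is within $C_\eta\|\dot V\|_{-1}$ of its solenoidal projection. Applying the frozen inequality to that projection gives

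$$\int\mathbf a_0Z_l\cdot Z_l\ge\kappa\,q(Z_l)-C\eta\|Z_l\|^2-C_\eta\|\dot V\|^2_{-1}.$$

We have $|Z_l-\theta_lZ|\le C_\eta|\xi|$. Summing over $l$, we obtain

$$\int\mathbf a_0Z\cdot Z\ge\kappa\,q(Z)-C\eta\|Z\|^2-C_\eta\big(\|\xi\|^2+\|\dot V\|_{-1}^2\big).$$

Now use (5.9) and take $\eta$ small. ∎

We fix $\delta\in(0,\frac12)$ so small that, whenever $\|\bar U-U_0\|_{L^\infty}\le\delta$, the matrix $\Phi_{UU}(y,\bar U)$ is within $\delta_0$ of $\mathbf A_0$, conditions (H1)–(H2) hold uniformly at $\bar U$, and $\sup|\bar v|<1$ uniformly.

### 5.3 Basic Energy Estimate

Consider the linear problem consisting of the balance laws (5.3) for

$$W=(\partial_t\xi,Z),\quad Z=(\nabla\xi,\dot V),\qquad\dot\Xi=(\dot\pi,\dot P,\dot G)=\mathbf AW+g.\tag{5.10}$$

The data are $\xi^0\in\mathcal X$ and $W^0=(\xi^1,\nabla\xi^0,\dot V^0)$, with $\xi^1\in\mathcal EL^2(\Omega^+)$ and $\dot V^0\in\mathcal S$.

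A *weak solution* has $\xi\in L^\infty(0,T;\mathcal X)$, $W\in L^\infty(0,T;L^2)$ and $\xi(0)=\xi^0$. It satisfies the balance laws integrated over $(0,t)$, with initial values $\dot V^0$ and $\dot\Xi(0)=\mathbf A(0)W^0+g(0)$.

**Proposition 5.5.** *Let $T\le1$. Let $\mathbf A(t)$ be as in Proposition 5.4, with $\partial_t\mathbf A$ bounded, and let $g\in W^{1,\infty}(0,T;L^2)$. Then there is a unique weak solution, and*

$$\|(\xi,W)(t)\|\le C_0\exp(Ct)\Big(\|(\xi^0,W^0,g(0))\|+\int_0^t\|\partial_tg\|\Big).\tag{5.11}$$

*Only the constant $C$ depends on $\|\partial_t\mathbf A\|_{L^\infty}$.*

*Proof.* Suppose first that $W$ is Lipschitz in time with values in $L^2$. Test the balance laws with $\partial_t\xi$ and $\dot G$. Since $\mathcal M$ is skew-adjoint,

$$\int\big(-\partial_t\dot\pi\cdot\partial_t\xi+(\dot P,\dot G)\cdot\partial_tZ\big)=0.$$

Insert (5.10). The two terms containing $\mathbf c\,\partial_t\xi\cdot\partial_tZ$ cancel. Writing $g_Z$ for the $(\dot P,\dot G)$-part of $g$, we get

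$$\frac d{dt}\int\big(\mathbf m\partial_t\xi\cdot\partial_t\xi+\mathbf aZ\cdot Z+2g_Z\cdot Z\big)\le C\|\partial_t\mathbf A\|_{L^\infty}\|W\|^2+2\|\partial_tg\|\|W\|.$$

Moreover, $\frac d{dt}(\|\xi\|+\|\dot V\|_{-1})\le C(\|W\|+\|g\|)$. Estimate (5.11) follows from (5.8) and Grönwall's inequality.

For existence, restrict $\xi$ and $\zeta$ to finite-dimensional subspaces $\mathcal X_N$, increasing with dense union in $\mathcal X$. Replace $\mathcal M$ by $\mathcal M_N:=\mathcal M(1-N^{-2}\mathcal M^2)^{-1}$, which is bounded and skew-adjoint and has range in $\mathcal S$. By the first inequality in (5.8), the result is a linear ordinary differential equation in $\mathcal X_N\times\mathcal X_N\times\mathcal S$.

The preceding computation applies to it, uniformly in $N$. Since $\mathcal M_N\phi\to\mathcal M\phi$ for $\phi\in\operatorname{Dom}\mathcal M$, a weak-$*$ limit is a weak solution satisfying (5.11).

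For uniqueness, let $W$ be a weak solution with zero data and $g=0$. Its primitive $W^\flat:=\int_0^tW$ is a Lipschitz solution with source $-\int_0^t\partial_t\mathbf A\,W^\flat$. By (5.11) and Grönwall's inequality, $W^\flat=0$. ∎

## 6 Estimate of the Spatial Derivatives

From now on, $m:=s-1\ge3$. In this section time is fixed. Let $\bar U=(\bar v,\nabla\bar u,\bar V)$ satisfy $\|\bar U-U_0\|_{L^\infty}\le\delta$ and $\|\bar U\|_m\le K_0$, and evaluate $\mathbf a$ at $\bar U$.

**Proposition 6.1.** *Let $1\le k\le m$, $g\in H^k$ and $f,f'\in H^{k-1}$. Suppose that $\xi\in\mathcal X$ and $\dot V\in\mathcal S$ satisfy*

$$(\dot P,\dot G)=\mathbf aZ+g,\qquad\int\dot P:\nabla\zeta=\int f\cdot\zeta\quad(\zeta\in\mathcal X),\qquad\mathcal M\dot G=f'.\tag{6.1}$$

*Then $Z\in H^k$, and*

$$\|Z\|_k\le C(K_0)\big(\|g\|_k+\|(f,f')\|_{k-1}+\|(\xi,Z)\|\big).\tag{6.2}$$

We argue by induction on $k$, so $Z\in H^{k-1}$ is known. Below, "controlled" means bounded by the right-hand side of (6.2).

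### 6.1 Estimate of the Tangential Derivatives

Take finitely many smooth vector fields on $\Gamma$ that span each tangent plane. Extend them to the collar independently of $r$, and multiply them by $\chi_1$. Add the three fields $(1-\chi_0)\partial_i$.

The flow $\phi_\tau$ of each of these fields $X$ preserves $\Omega^\pm$, and composition with it preserves $\mathcal X$. Indeed, the flows of the first kind preserve $r$ and commute with $\iota$. Those of the second kind are the identity near $\operatorname{supp}\chi$.

Let $\phi_\tau$ act by pull-back. We treat $\xi$ as a triple of functions, $\dot G$ as a pair of 1-forms, $\dot V$, $f'$ and the rows of $\dot P$ as 2-forms, and $f$ as a triple of densities. This action preserves $\mathcal S$, $\operatorname{Dom}\mathcal M$ and the last two equations in (6.1). Its generator $\mathcal L$ is $X\cdot\nabla$ plus a smooth matrix. We claim that $\mathcal LZ$ is controlled in $H^{k-1}$.

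Let $k=1$, and put $\Delta_\tau:=(\phi_\tau^*-1)/\tau$. Since $\mathbf a$ is Lipschitz on each side of $\Gamma$,

$$\|\Delta_\tau(\dot P,\dot G)-\mathbf a\Delta_\tau Z\|\le C(\|Z\|+\|g\|_1).$$

Let $A:=(1-\mathcal M)^{-1}\Delta_\tau\dot V$. Then $A=\Delta_\tau\dot V+\mathcal MA\in\mathcal S$, so (4.2) gives $\|A\|_1\le C\|\Delta_\tau\dot V\|$. Moving one difference quotient onto the other factor, we find

$$\begin{aligned}
\int\Delta_\tau\dot P:\nabla\Delta_\tau\xi&=\int\Delta_\tau f\cdot\Delta_\tau\xi\le C\|f\|\|\Delta_\tau\xi\|_1,\\
\int\Delta_\tau\dot G\cdot\Delta_\tau\dot V&=\int(\Delta_\tau\dot G+\Delta_\tau f')\cdot A\le C\|(\dot G,f')\|\|\Delta_\tau\dot V\|,\\
\|\Delta_\tau\dot V\|_{-1}^2&=\int\Delta_\tau\dot V\cdot A\le C\|\dot V\|\|\Delta_\tau\dot V\|.
\end{aligned}$$

By (5.8), $\Delta_\tau Z$ is controlled in $L^2$ uniformly in $\tau$. This proves the claim for $k=1$.

For $k\ge2$, the pair $(\mathcal L\xi,\mathcal L\dot V)$ solves (6.1) with data $\mathcal Lf$, $\mathcal Lf'$ and $\mathcal Lg+[\mathcal L,\mathbf a]Z$. The commutator is multiplication by a matrix in $H^{m-1}$. By (4.1), the last source is controlled in $H^{k-1}$. The induction hypothesis gives the claim.

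### 6.2 Estimate of the Normal Derivatives

It remains to control $\partial_rZ$ in $H^{k-1}$ near $\operatorname{supp}\chi_0$.

We first separate the equation of the body from that of the vacuum. Differentiate (5.1) at $\bar U$ in the direction $(\xi,\dot V)$, keeping $v$ fixed. This expresses the divergence of the $\dot P$-part of $\mathbf aZ$ through $\operatorname{div}\dot V$, the curl of the $\dot G$-part, and terms bilinear in $(\nabla\bar U,Z)$. The coefficients are smooth functions of $\bar U$. By density, the identity holds in distributions for $Z\in L^2$.

Since $\operatorname{div}\dot V=0$ and $\mathcal M\dot G=f'$, it follows that $\operatorname{div}\dot P$ is controlled in $H^{k-1}(\Omega^-)$. Taking $\zeta\in\mathcal EC_c^\infty(\Omega^+)$ in (6.1) gives

$$\operatorname{div}\dot P+f=-\chi\,|\det\nabla\iota|\,(\operatorname{div}\dot P+f)\circ\iota\qquad\text{in }\Omega^+.$$

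Hence $\operatorname{div}\dot P$ is controlled in $H^{k-1}(\Omega^+)$ as well.

In the body, combine $\operatorname{div}\dot P$ and $\operatorname{curl}\dot G$ with the involutions $\operatorname{curl}\nabla\xi=0$ and $\operatorname{div}\dot V=0$. By Section 6.1, the terms with tangential derivatives are controlled. We conclude that

$$\mathbf N(y,\bar U)\,\partial_rZ\ \text{ is controlled in }H^{k-1},\tag{6.3}$$

where $\mathbf N$ is the symbol of these four operators at $\nu=\nabla r$.

The matrix $\mathbf N$ is injective. Indeed, suppose that $\mathbf Nz=0$. The involutions give $z=(a\otimes\nu,\dot D,\dot B)$ with $\dot D,\dot B\perp\nu$. The other equations say that the $\dot P$-part of $\mathbf az$ annihilates $\nu$ and that its two field parts are parallel to $\nu$. Therefore $\mathbf az\cdot z=0$, and $z=0$ by (H2). Multiplying (6.3) by $(\mathbf N^{\mathsf T}\mathbf N)^{-1}\mathbf N^{\mathsf T}$, we control $Z$ in $H^k(\Omega^+)$.

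Since $\xi=\mathcal E\xi$, this also controls $\nabla\xi$ in $H^k(\Omega^-)$. The same argument now applies to $\dot V$ alone in the vacuum, using $\operatorname{curl}\dot G$, $\operatorname{div}\dot V$ and the positivity of $\Phi^-_{VV}$. This proves Proposition 6.1. ∎

## 7 Estimate of the Time Derivatives

Let $\mathcal K$ be the set of basic states $\bar U=(\partial_t\bar u,\nabla\bar u,\bar V)$ on $[0,T]$, with $\bar u(t)\in\mathcal X$ and $\bar u(0)=0$, such that

$$\partial_t^j\bar U(0)=U_j\quad(0\le j\le m),\qquad\operatorname*{ess\,sup}_{0<t<T}|\!|\!|\partial_t\bar U(t)|\!|\!|_m\le K.$$

By (iii), this set is nonempty for large $K$. If $TK$ is small, then

$$\|\bar U-U_0\|_{L^\infty}\le\delta/2,\qquad|\!|\!|\bar U(t)|\!|\!|_m\le K_0,$$

where $K_0$ depends only on the data. Put $\mathbf A:=\Phi_{UU}(y,\bar U)$. Then $|\!|\!|\partial_t\mathbf A|\!|\!|_m\le C(K)$. In particular, $\partial_t\mathbf A$ and $\partial_t^2\mathbf A$ are bounded.

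**Proposition 7.1.** *Let $\bar U\in\mathcal K$, and let $W$ be the weak solution of (5.10) with $g=0$ and data $(u_1,U_1)$. Then $W\in\mathbb H^m_T$, and $\partial_t^jW(0)=U_{j+1}$ for $j<m$. Moreover, there is $K_*$, independent of $K$, such that $|\!|\!|W(t)|\!|\!|_m\le K_*$ whenever $T\le T(K)$.*

*Proof.* We show by induction on $k\le m$ that $W\in\mathbb H^k_T$, and that $\partial_t^kW$ is the weak solution with source $[\partial_t^k,\mathbf A]W$ and data $(u_{k+1},U_{k+1})$. These data are admissible by (5.4). The case $k=0$ holds by definition. Assume the assertion up to $k-1$.

*Step 1: time regularity.* Put

$$g_k:=\sum_{j=2}^k\binom kj\partial_t^j\mathbf A\,\partial_t^{k-j}W.$$

By (4.1) and $m\ge3$, we have $g_k\in W^{1,\infty}(0,T;L^2)$. Successive approximations based on (5.11) yield a weak solution $Y$, with data $(u_{k+1},U_{k+1})$, for the relation

$$\dot\Xi_Y=\mathbf AY+k\,\partial_t\mathbf A\,\widetilde W+g_k,\qquad\widetilde W:=U_k+\int_0^tY.$$

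Let $\widetilde\Xi:=\Xi_k+\int_0^t\dot\Xi_Y$. By (5.4) with $j=k$, the pair $(\widetilde W,\widetilde\Xi)$ satisfies the balance laws.

The functions $\widetilde\Xi-\mathbf A\widetilde W$ and $[\partial_t^{k-1},\mathbf A]W$ have the same initial value. Their time derivatives are, respectively,

$$(k-1)\partial_t\mathbf A\,\widetilde W+g_k\qquad\text{and}\qquad(k-1)\partial_t\mathbf A\,\partial_t^{k-1}W+g_k.$$

Hence $R:=\widetilde W-\partial_t^{k-1}W$ is a weak solution with zero data and source $(k-1)\int_0^t\partial_t\mathbf A\,R$. By (5.11), $R=0$. Thus $\partial_t^kW=Y$.

*Step 2: spatial regularity.* Take $j=k-1,\dots,0$ in turn, and let $l:=k-j$. For almost every $t$, the pair $\partial_t^j(\xi,\dot V)$ solves (6.1) with

$$f=\partial_t^{j+1}\dot\pi,\qquad f'=\partial_t^{j+1}\dot V,\qquad g=\mathbf c\,\partial_t^{j+1}\xi+([\partial_t^j,\mathbf A]W)_Z.$$

By (4.1),

$$\|[\partial_t^j,\mathbf A]W\|_l+\|[\partial_t^{j+1},\mathbf A]W\|_{l-1}\le C(K_0)|\!|\!|W|\!|\!|_{k-1}.$$

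Also, $\|\partial_t^{j+1}\xi\|_l\le C(\|\partial_t^{j+1}W\|_{l-1}+\|\partial_t^jW\|)$. Proposition 6.1 therefore gives $W\in\mathbb H^k_T$, with

$$|\!|\!|W|\!|\!|_k\le C(K_0)\big(\|\partial_t^kW\|+|\!|\!|W|\!|\!|_{k-1}+\|\xi\|\big).\tag{7.1}$$

This completes the induction.

*Step 3: the uniform bound.* For $g=[\partial_t^m,\mathbf A]W$, the value $g(0)$ depends only on the data, and (4.1) gives $\|\partial_tg\|\le C(K)|\!|\!|W|\!|\!|_m$. Apply (5.11) to $\partial_t^mW$. Bound the last two terms of (7.1), with $k=m$, by integration in time. Then

$$|\!|\!|W(t)|\!|\!|_m\le C_2\exp(C(K)t)\Big(1+C(K)\int_0^t|\!|\!|W|\!|\!|_m\Big),$$

where $C_2$ depends only on the data. For small $T$, the bound holds with $K_*:=2C_2$. ∎

## 8 Proof of Theorem 3.1

**Existence.** Fix $K\ge K_*$ such that $\mathcal K$ is nonempty. Given $\bar U\in\mathcal K$, let $W$ be as in Proposition 7.1, and set

$$\mathcal T\bar U:=U_0+\int_0^tW,\qquad u:=\int_0^t\xi.$$

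For small $T$, the map $\mathcal T$ sends $\mathcal K$ into itself. By weak-$*$ compactness, $\mathcal K$ is complete for the metric $\sup_t\|\partial_t(\bar U-\bar U')\|$.

For two basic states, $W-W'$ solves (5.10) with zero data and $g=(\mathbf A-\mathbf A')W'$. Since $W'$ and $\partial_tW'$ are bounded,

$$\|\partial_tg\|\le C(K)\sup_t\|\partial_t(\bar U-\bar U')\|.$$

By (5.11), $\mathcal T$ is a contraction for small $T$.

At its fixed point $U$, we have $\mathbf AW=\partial_t\Phi_U(y,U)$. Integrating the balance laws in time and using (5.4) with $j=0$, we obtain (5.3) with (2.3). By Lemma 5.2, $U$ solves (2.4). Since $|\nabla u|\le\frac12$, the maps $x(t,\cdot)$ are bi-Lipschitz homeomorphisms.

**The highest spatial derivatives.** So far, $U$ and $\partial_tU$ belong to $\mathbb H^m_T$. In particular $\nabla v=\partial_t\nabla u\in H^m$, so $v\in H^s$. It remains to show that $(\nabla u,V)\in H^s$, uniformly in time.

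Fix $t$, and let $\mathcal L$ be as in Section 6.1. Then $\mathcal Lu\in\mathcal X$ and $\mathcal L(V-V_0)\in\mathcal S$. By the chain rule, this pair solves (6.1) with $(\dot P,\dot G)=\mathcal L(P,G)$, $f=\mathcal L\partial_t\pi$ and $f'=\mathcal L\partial_tV$. Here $f,f'\in H^{m-1}$.

The source $g$ is the sum of $\mathbf c\,(X\cdot\nabla)v$, of $\mathbf a(0,\mathcal LV_0)$, and of a smooth function of $(y,U)$ with bounded support. Hence $g\in H^m$. Proposition 6.1 gives $\mathcal L(\nabla u,V)\in H^m$.

Next, $\operatorname{div}P$, $\operatorname{curl}G$ and $\operatorname{div}V=\operatorname{div}V_0$ all belong to $H^m$. By the chain rule, $\mathbf N(y,U)\partial_r(\nabla u,V)\in H^m$ in the body. As in Section 6.2, we conclude that $(\nabla u,V)\in H^{m+1}$, first in the body and then in the vacuum. All bounds are uniform in $t$, so $U\in\mathbb H^s_T$.

**Uniqueness and dependence on the data.** Let $U,U'\in\mathbb H^s_T$ be solutions that stay within $\delta$ of $U_0$ in $L^\infty$. Put

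$$\mathbf A:=\int_0^1\Phi_{UU}\big(y,U'+\theta(U-U')\big)\,d\theta,\qquad b:=(0,0,V_0-V_0').$$

Then $U-U'-b$ solves (5.10) with $g=\mathbf Ab$, and (5.11) gives (3.4).

The constructed solution stays within $\delta/2$ of $U_0$. Any other solution with the same data agrees with it as long as it stays within $\delta$ of $U_0$. By continuity, the two agree on $[0,T]$.

Finally, the construction uses only compatibility, a bound for the $H^s$ norm of the data, and the closeness of the basic states to $U_0$ in $L^\infty$. It therefore applies with the same $T$ and the same bounds to all compatible data near $U_0$. ∎

## Appendix A Proof of Proposition 3.2

**1.** *Proof of* (a). On $\{y_1=0\}$,

$$\dot D_1=\mathsf d_1-D_0'\cdot\nabla'\xi_1+(D_0)_1\operatorname{div}'\xi',\tag{A.1}$$

and the same formula holds for $\dot B_1$. Lemma 4.1 then gives

$$|\mathcal R|\le C|V_0|\,\|\nabla\xi\|_{L^2(\Pi^+)}\big(\|\mathsf V\|_{L^2(\Pi^-)}+|V_0|\,\|\nabla\xi\|_{L^2(\Pi^+)}\big).$$

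The claim follows from $2w(\mathsf V)\ge(1-|v_0|)|\mathsf V|^2$ and Young's inequality.

**2.** *Proof of* (b). By Lemma 5.3, the boundary integrals from the two half-spaces cancel. The left-hand side of (3.3) equals

$$\int_{\Pi^+}\Phi^{\rm el}_{FF}\nabla\xi\cdot\nabla\xi+2\int_{\mathbb R^3}w(\mathsf V).$$

This controls $\nabla\xi$ in $\Pi^+$ and $\mathsf V$ in $\mathbb R^3$. By (3.1), it also controls $\dot V$ in $\Pi^+$.

**3.** *Proof of* (c). Put $\beta:=1-\varepsilon^{-1}$. For a conductor, $\beta=1$ and all field terms in $\Pi^+$ are dropped. The condition $[Pn]=0$ reads $\mu+\varphi'(1)=\frac12\beta d^2$.

The elastic Hessian is $\mu|\nabla\xi|^2+\varphi''(1)(\operatorname{div}\xi)^2+\varphi'(1)\mathcal N(\xi)$. The proof of Lemma 5.3 applies to the field energy of the dielectric, whose boundary term is $-\mathcal R/\varepsilon$. By (A.1),

$$\mathcal R=\int_{y_1=0}\big(2d\,\xi_1\mathsf d_1+d^2\xi_1\operatorname{div}'\xi'\big).$$

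Using (5.7), we find that the left-hand side of (3.3) equals

$$\mathcal Q(\xi)+\int_{\Pi^-}|\mathsf d|^2+\frac1\varepsilon\int_{\Pi^+}|\mathsf d|^2+\int_{\mathcal O_0}|\mathsf h|^2+2\beta d\int_{y_1=0}\xi_1\mathsf d_1.\tag{A.2}$$

Here $\mathcal Q(\xi):=\int_{\Pi^+}\sigma:\nabla\xi$, with the Lamé stress $\sigma:=\mu(\nabla\xi+\nabla\xi^{\mathsf T})+\lambda(\operatorname{div}\xi)I$.

For $\gamma,k>0$, set

$$\alpha_1:=\Big(k^2+\frac{\rho\gamma^2}{\lambda+2\mu}\Big)^{1/2},\qquad\alpha_2:=\Big(k^2+\frac{\rho\gamma^2}\mu\Big)^{1/2}.$$

The decaying in-plane solutions of $\rho\gamma^2\xi=\operatorname{div}\sigma$ with frequency $k$ are $\xi=\nabla\phi_1+(\partial_2\phi_2,-\partial_1\phi_2,0)$, where $\phi_j=c_j\exp(\mathrm iky_2-\alpha_jy_1)$. The condition $\sigma_{12}=0$ at $y_1=0$ gives $c_2=-2\mathrm ik\alpha_1c_1/(k^2+\alpha_2^2)$. At $y_1=0$ we then have

$$\sigma_{11}=-N\xi_1,\qquad N(\gamma,k):=\mu\,\frac{(k^2+\alpha_2^2)^2-4k^2\alpha_1\alpha_2}{\alpha_1(\alpha_2^2-k^2)}.$$

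As $\gamma\to0$, $N\to\Lambda k$, where $\Lambda:=2\mu(\lambda+\mu)/(\lambda+2\mu)$. As $\gamma\to\infty$, $N\to\infty$.

At each tangential frequency, these solutions minimize $\mathcal Q(\xi)+\rho\gamma^2\|\xi\|^2_{L^2(\Pi^+)}$ for a given trace of $\xi_1$. Letting $\gamma\to0$, we obtain

$$\mathcal Q(\xi)\ge\Lambda\big\||\nabla'|^{1/2}\xi_1\big\|^2_{L^2(\mathbb R^2)},$$

with optimal constant $\Lambda$. By Lemma 4.1, the infimum of the remaining terms of (A.2) over the fields is

$$-\frac{\beta^2d^2}{1+\varepsilon^{-1}}\big\||\nabla'|^{1/2}\xi_1\big\|^2_{L^2(\mathbb R^2)}.$$

Together with Korn's inequality $\mathcal Q(\xi)\ge c\|\nabla\xi\|^2_{L^2(\Pi^+)}$, this shows that (3.3) is equivalent to $\beta^2d^2/(1+\varepsilon^{-1})<\Lambda$. This is (3.5).

It remains to construct the growing modes. The proof of Lemma 5.1 also applies to the field energy of the dielectric, so the field exerts no force inside it. The linearized interior equations are therefore

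$$\rho\partial_t^2\xi=\operatorname{div}\sigma,\qquad\partial_t\mathsf d=\operatorname{curl}\mathsf h,\qquad\partial_t\mathsf h=-\varepsilon^{-1}\operatorname{curl}\mathsf d.$$

The first holds in $\Pi^+$. The other two hold on both sides, with $\varepsilon$ replaced by one in $\Pi^-$.

Consider perturbations independent of $y_3$, with $\xi_3=\mathsf d_3=0$ and $\mathsf h=(0,0,\mathsf h_3)$. The linearized boundary conditions are

$$\sigma_{12}=0,\qquad\sigma_{11}=\beta d\,\mathsf d_1,\qquad\mathsf d_2^--\varepsilon^{-1}\mathsf d_2^++\beta d\,\partial_2\xi_1=0,\qquad[\mathsf h_3]=0,$$

where the last is absent for a conductor.

Take $\mathsf h_3$ proportional to $\exp(\gamma t+\mathrm iky_2-\omega_\pm|y_1|)$ in $\Pi^\pm$, with $\omega_-:=(k^2+\gamma^2)^{1/2}$ and $\omega_+:=(k^2+\varepsilon\gamma^2)^{1/2}$. Then $\mathsf d_1$ is continuous, and $\mathsf d_2^\mp=\pm\mathrm i\omega_\mp\mathsf d_1/k$. A nonzero mode exists if

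$$N(\gamma,k)=\frac{\beta^2d^2k^2}{\omega_-+\varepsilon^{-1}\omega_+}.$$

Suppose that (3.5) is strictly reversed. Then the left-hand side is the smaller one as $\gamma\to0$ and the larger one as $\gamma\to\infty$. Hence there is a root $\gamma_0>0$ for $k=1$. By homogeneity, $\gamma=k\gamma_0$ is a root for every $k>0$. ∎
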